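# Single Crossing of the Specific Heats of Relativistic Ideal Bose and Fermi Gases in 2 Dimensions

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

We compare relativistic ideal Bose and Fermi gases in two space dimensions at equal mass $m$ and density $\rho$, without approximating the polylogarithms. We prove that their specific heats agree at exactly one temperature $T_*$. The Fermi specific heat is the larger one below $T_*$ and the smaller one above it. The same holds for any two exclusion statistics between the Bose and Fermi cases. At low density $T_*^3\simeq5\pi^2\rho^2/72m$. We also find the optimal rate, uniform in temperature, at which the non-relativistic equivalence is approached. Finally, we show that the Fermi entropy exceeds the Bose entropy at every temperature and density, for the relativistic gas in any dimension $d\ge2$.

## 1 Introduction

Polylogarithms [1] describe the ideal Bose and Fermi gases by a single set of formulas [2, 3], so identities between these functions become relations between the two gases. The best known example is the non-relativistic gas in two dimensions. May [4] found that its specific heat is the same for both statistics, and Lee [5] derived the full equivalence from Landen's identity. The equivalence holds for any constant density of states [6] and extends to the exclusion statistics of Haldane and Wu [7, 8, 9, 10].

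Blas, Pimentel and Tomazelli [11] obtained the density of the relativistic two-dimensional gases in closed form. After replacing $Li_2$ by $Li_1$, they found that the energies per particle differ by $\pi\rho/(m+T)$, and concluded that the gases are inequivalent. Sevilla and Piña [12] attributed this to the non-constant density of states, and the thermodynamic curvatures of the two gases were recently compared in [13].

These works do not decide which specific heat is larger at a given temperature and density, or how often the two coincide. An entropy sum rule can force specific heat curves to cross, as Vollhardt observed [14], but it does not limit the number of crossings. For the non-relativistic exclusion gas in three dimensions, Aoyama [15] found a crossing numerically. We know of no earlier proof of uniqueness for the relativistic gas.

Here we settle the question for the model of [11], in which antiparticles are omitted. Let $\alpha$ be the exclusion parameter, with $\alpha=0$ for bosons and $\alpha=1$ for fermions. Let $c_\alpha$ be the specific heat per unit area at constant area. Fix $m>0$, $\rho>0$ and $0\le\alpha_1<\alpha_2\le1$, and put
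$$\Delta c=c_{\alpha_2}-c_{\alpha_1},\qquad T_0=(6\rho/\pi)^{1/2}.$$
We prove four statements.

**(I)** For $T\ge T_0$ one has $\Delta c<0$. For $0<T<T_0$,
$$\frac{d}{dT}\,\frac{\Delta c}{T\,(1-T^2/T_0^2)^{3/4}}<0. \tag{1.1}$$
The function $\Delta c$ has exactly one zero $T_*$. It is positive below $T_*$ and negative above.

**(II)** The ratio $T_*^3(m+T_*)/\rho^2$ lies between two positive absolute constants. As $\rho/m^2\to0$,
$$T_*^3\sim\frac{5\pi^2\rho^2}{72\,m}. \tag{1.2}$$

**(III)** At all temperatures $|\Delta c|\le4\pi(\alpha_2-\alpha_1)\rho^2/m^2$. The order $\rho^2/m^2$ is optimal as $\rho/m^2\to0$.

**(IV)** At fixed $T$ and $\rho$ the entropy is strictly increasing in $\alpha$. This holds for every nondecreasing density of states of polynomial growth that is not a single step.

## 2 The partition function

We set $\hbar=c=k_B=1$ and take spinless particles. The energy $\epsilon$ and the chemical potential $\mu$ are measured from the rest mass. In two dimensions the density of states per unit area is $g(\epsilon)=(m+\epsilon)/2\pi$.

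Wu's partition function and occupation number are [7]
$$\frac{\ln Z}{V}=\int_0^\infty g(\epsilon)\ln(1+W^{-1})\,d\epsilon,\qquad n=\frac1{W+\alpha},\qquad W^\alpha(1+W)^{1-\alpha}=e^{(\epsilon-\mu)/T}. \tag{2.1}$$
For $\alpha=0$ and $\alpha=1$ these are the ordinary Bose and Fermi expressions, so the intermediate values may also be read simply as an interpolation.

As in the treatments of a constant density of states [9, 10], we use the variable $\tau=\ln(1+W^{-1})$. Then
$$\frac{\mu-\epsilon}{T}=\psi_\alpha(\tau)\equiv\alpha\tau+\ln(1-e^{-\tau}),\qquad \frac1n=\psi_\alpha'(\tau)=\frac{b(\tau)}{\tau},\qquad b(\tau)=\frac{\tau}{e^\tau-1}+\alpha\tau. \tag{2.2}$$
In particular $n\,d\epsilon=-T\,d\tau$. Let $t$ be the value of $\tau$ at $\epsilon=0$, and define
$$M=\frac mT,\qquad R=\frac{2\pi\rho}{T^2},\qquad L_2=\int_0^tb\,d\tau=Li_2(1-e^{-t})+\frac{\alpha t^2}2,\qquad L_3=\int_0^t\frac{bL_2}{\tau}\,d\tau .$$
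Since $\epsilon=T\int_\tau^t b(\tau')\,d\tau'/\tau'$, the density and the kinetic energy per unit area $U$ are given by
$$R=Mt+L_2,\qquad \frac{2\pi U}{T^3}=ML_2+2L_3. \tag{2.3}$$

For $\alpha=0,1$ the first relation is the density formula of [11]. Its right side increases from $0$ to $\infty$ with $t$ and has derivative $M+b>0$. Hence there is no condensate, and $t$ is a smooth function of $T$ and $\alpha$.

## 3 Statistical thermodynamics in two dimensions: crossing of the specific heats

### 3.1 Dependence of the specific heat on the statistics

The following functions of $t$ do not depend on $\alpha$:
$$h=b-tb'=\frac{(t/2)^2}{\sinh^2(t/2)},\qquad \gamma=\int_0^th\,d\tau=2L_2-tb,\qquad p=\frac\gamma t,\qquad P=\frac2{t^2}\int_0^t\gamma\,d\tau .$$
Since $h$ decreases from $1$ to $0$, we have $0<h<p<P<1$. The function $\gamma$ increases to $\gamma_\infty=2Li_2(1)=\pi^2/3$. Put
$$u=p-h,\qquad v=P-p,\qquad w=-th',\qquad \xi=\frac up,\qquad \eta=\frac hp=1-\xi,\qquad \theta=\frac{\gamma}{\gamma_\infty}.$$
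These satisfy
$$tp'=-u,\qquad tu'=w-u,\qquad tv'=u-2v. \tag{3.1}$$
The only further facts we need are the following inequalities, proved in Appendix A:
$$\frac{\gamma^2}{18}\le\xi\le\theta^2,\qquad \frac wp\ge3\xi\eta,\qquad \frac34\xi\eta\le\frac{u-v}p\le\frac34\xi. \tag{3.2}$$

The mass and the statistics enter through
$$N=M+b,\qquad a=\frac MN\in(0,1),\qquad k=\frac pN .$$
We abbreviate $s=1+a$, $y=k/s$ and $D=1+a+k=s(1+y)$. Using $2L_2=\gamma+tb$, the density relation becomes
$$R=\frac{tND}2=\frac{\gamma D}{2k},\qquad\text{or equivalently}\qquad y=\frac{\gamma}{2R-\gamma}. \tag{3.3}$$

A dot will denote $-T\,\partial/\partial T$ at fixed $m,\rho,\alpha$. Then $\dot M=M$ and $\dot R=2R$, and (2.3) gives
$$\dot t=\frac{Mt+2L_2}{N}=t(1+k).$$
For $C=2\pi c_\alpha/T^2$, differentiating the energy gives
$$C=2ML_2+6L_3-tbN(1+k)^2=M\gamma+(6L_3-tb^2-2\gamma b)-\gamma p(1-a).$$
The expression $6L_3-tb^2-2\gamma b$ vanishes at $t=0$ and has $t$-derivative $p(b+2h)$. Therefore
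$$C=M\gamma+\int_0^tp\,(b+2h)\,d\tau-\gamma p\,(1-a). \tag{3.4}$$

Now vary $\alpha$ at fixed $T,m,\rho$. From (2.3) and the definition of $a$,
$$\partial_\alpha t=-\frac{t^2}{2N},\qquad \partial_\alpha a=-\frac{ta}{2N}(1+a+\eta k).$$
The explicit $\alpha$ in the integrand of (3.4) contributes $t^2P/2$, and $(\gamma p)'=2ph-p^2$. Thus
$$\frac2{t^2}\,\partial_\alpha C=P-ah-p(1-a)-2hk+(2h-p)k(1-a)-pka(1+a+\eta k).$$
Collecting terms,
$$\partial_\alpha C=\frac{t^2}2E,\qquad E=v+au-pk(1+a^2)-ahk(2+k). \tag{3.5}$$
We shall also use the equivalent form
$$\frac Ep=s\xi-\frac{u-v}p-\xi k(1+a^2)-\eta k(s^2+ak). \tag{3.6}$$

The dot commutes with $\partial_\alpha$, so
$$\partial_\alpha(\dot C-C)=\frac{t^2}2F,\qquad F=\dot E+(1+2k)E. \tag{3.7}$$
From $\dot N/N=1+(1-a)k-\eta k(1+k)$ we obtain
$$\dot a=ak\,[\eta(1+k)-1+a],\qquad \dot k=-k\,[1+\xi(1+k)+(1-a)k-\eta k(1+k)]. \tag{3.8}$$
Differentiating (3.5) with the help of (3.1) gives $F=u-v+aw(1+k)^3+pF_1$, where
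$$\begin{aligned}F_1={}&(1+a)\xi k+\dot a\,[\xi-2ak-\eta k(2+k)]\\&+(1+a^2)k\,[2\xi(1+k)-(1+a)k-\eta k(1+k)]\\&-2a\eta(1+k)\dot k-a\eta k(2+k)(1+2k).\end{aligned}$$
Insert (3.8) and order by powers of $k$:
$$\begin{aligned}F_1={}&3\xi(1+a^2+a\eta)\,k+[(1-a)(1+3a^2)-\eta(3-6a+9a^2+9a\eta)]\,k^2\\&-\eta(1-3a+6a^2+9a\eta)\,k^3-3a\eta^2k^4 .\end{aligned}$$
Using $\xi+\eta=1$, this regroups into
$$\begin{aligned}\frac Fp={}&\frac{u-v}p+a(1+k)^3\Big(\frac wp+3\xi\eta k\Big)+\xi k\,[3(1+a^2)+(1-a)(1+3a^2)k]\\&-\eta k^2(1+D+3aD^2).\end{aligned} \tag{3.9}$$
Only the last term of (3.9) is negative.

### 3.2 Temperatures above $T_0$

Put $r=R/\gamma_\infty=T_0^2/T^2$. By (3.3), $y=\theta/(2r-\theta)$. If $r\le1$, then
$$y\ge\frac{\theta}{2-\theta}\ge\theta^2\ge\xi .$$
Since $v<u$, equation (3.5) gives $E/p<s\xi-k=s(\xi-y)\le0$. This holds for every $\alpha$. Integrating over $\alpha$, we get $\Delta c<0$ for $T\ge T_0$.

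### 3.3 Temperatures below $T_0$

Let $r>1$ and define
$$\lambda=\frac3{2(r-1)},\qquad y_0=\frac{\lambda}{3+\lambda}=\frac1{2r-1}.$$
The central step is the inequality
$$F>\lambda E. \tag{3.10}$$
Because $\lambda$ does not depend on $\alpha$, we will be able to integrate (3.10) from one statistics to another.

First note that $(2r-1)-\theta(2r-\theta)=(1-\theta)(2r-1-\theta)>0$. This means $y>y_0\theta^2$, and so by (3.2)
$$y_0\,\xi\le y<y_0<1. \tag{3.11}$$
Combining (3.6) with (3.9) and dropping nonnegative terms,
$$\begin{aligned}\frac{F-\lambda E}p\ge{}&(1+\lambda)\frac{u-v}p+a(1+k)^3\Big(\frac wp+3\xi\eta k\Big)+\xi\,[(3+\lambda)k-\lambda s]\\&+\eta k\,[\lambda(s^2+ak)-k(1+D+3aD^2)].\end{aligned}$$
By (3.11),
$$(3+\lambda)k-\lambda s=\lambda s\,(y/y_0-1)\ge-\lambda s\eta .$$
Together with (3.2), this lets us extract a factor $\eta$ from every term:
$$\frac{F-\lambda E}h\ge(3-\lambda)\Big(\frac14+a\Big)\xi+3a\xi\,[(1+k)^4-1]+\lambda k(s^2+ak)-k^2(1+D+3aD^2). \tag{3.12}$$

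*The first term of (3.12).* We have $(\lambda-3)\xi\le\lambda y$. This is trivial for $\lambda\le3$, and for $\lambda>3$ it follows from $\xi\le y(3+\lambda)/\lambda$. Also $\frac14+a\le s^2/3$, which is the inequality $(2a-1)^2\ge0$. So the first term is at least
$$-\frac{\lambda ys^2}{3}=-\frac{\lambda k^2}{3y}.$$

*The second term of (3.12).* Since $D\le2+k$,
$$(1+k)^4-1=k(2+k)(2+2k+k^2)\ge\tfrac12k(2+k)^3\ge\tfrac12kD^3 .$$
By (3.2) and (3.3), $\xi\ge2R^2k^2/(9D^2)$. Since $\gamma_\infty^2/3=\pi^4/27>3.6$, the second term is at least
$$3.6\,ar^2k^3D=3.6\,ar^2k^2s^2y(1+y).$$

Divide (3.12) by $k^2$ and put $J=1+y-1.2\,r^2y$ and $J_+=\max(J,0)$. Using $s^2J\le4J_+$, we arrive at
$$\frac{F-\lambda E}{hk^2}\ge\Big[\frac{2\lambda}{3y}-2-y\Big]+a\,(1+y)\Big[\frac\lambda y-1-12J_+\Big]. \tag{3.13}$$
At fixed $y$ and $r$ the right side is affine in $a$. It therefore suffices to show that it is positive at $a=0$ and at $a=1$.

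At $a=0$ it is positive because (3.11) gives $\lambda/y>3+\lambda$ and $y<\lambda/3$.

At $a=1$, using $y<1$, it is
$$\frac{\lambda(5+3y)}{3y}-3-2y-12(1+y)J_+\;\ge\;(1+y)\Big[\frac{4\lambda}{3y}-3-12J_+\Big].$$
If $J\le0$, the last bracket is positive because $\lambda/y>3$. If $J>0$, we use $r^2\ge1+2(r-1)$ and the arithmetic–geometric mean inequality. The bracket is then at least
$$\frac2{(r-1)y}+28.8\,(r-1)y-15+2.4\,y\;>\;2\sqrt{57.6}-15=\sqrt{230.4}-\sqrt{225}\;>\;0 .$$
This proves (3.10).

Now put $G=2\pi\Delta c/T^2$. Multiply (3.10) by $t^2/2$ and integrate from $\alpha_1$ to $\alpha_2$. By (3.5) and (3.7),
$$\dot G>(1+\lambda)G .$$
The function $\omega=T^{-1}(1-1/r)^{3/4}$ satisfies $\dot\omega=(1+\lambda)\omega$. Hence $G/\omega$ has a negative derivative with respect to $T$, which is (1.1). In particular, $\Delta c$ has at most one zero.

It remains to find the sign at low temperature. As $T\to0$ we have $k\le1/M\to0$ and $R/M\to\infty$. Since $R\le t(M+1+t)$, it follows that $t\to\infty$ and $\xi\to1$, uniformly in $\alpha\in[0,1]$. By (3.2), $v\ge u/4$, so (3.5) gives
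$$\frac Ep\ge\frac\xi4-k(s^2+ak)>0$$
for small $T$. Thus $\Delta c>0$ at low temperature, while $\Delta c(T_0)<0$. This completes the proof of (I).

It follows that the energy gap $U_F-U_B$ rises strictly up to $T_*$ and falls strictly thereafter. The approximate gap $\pi\rho/(m+T)$ per particle found in [11] decreases at all temperatures. Its slope therefore has the correct sign only for $T>T_*$.

### 3.4 The crossing temperature

At $T=T_*$ the integral of $t^2E$ over $[\alpha_1,\alpha_2]$ vanishes. Hence for some $\alpha$ in this interval $E=0$, that is,
$$\frac{v+au}p=k\,[1+a^2+a\eta(2+k)]. \tag{3.14}$$
The left side lies between $\xi/4$ and $2\xi$. So $k\le2$, the bracket lies between $1$ and $6$, and $\xi/24\le k\le2\xi$.

Write $A\asymp B$ if $A/B$ lies between two positive absolute constants. By (3.2) and (3.3),
$$k\asymp\gamma^2,\qquad R^2\asymp\frac1k=\frac{M+b}p .$$
If $t\le1$, then $p\asymp1$ and $b\asymp1$, so $R^2\asymp1+M$. If $t\ge1$, then $k\asymp1$ and $M\le1/k$ is bounded, so again $R^2\asymp1+M$. Since
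$$\frac{R^2}{1+M}=\frac{4\pi^2\rho^2}{T_*^3(m+T_*)},$$
this proves the first part of (II).

Now let $\rho/m^2\to0$. Then $M>m/T_0\to\infty$, so $k\to0$. Because $k\asymp\gamma^2$, we get $t\to0$, and hence $a\to1$ and $D\to2$. The expansion $h=1-t^2/12+O(t^4)$ gives $u\sim t^2/18$ and $v\sim t^2/72$. Equation (3.14) becomes $4k\sim5t^2/72$. With $M=ap/k$ we find
$$\frac{4\pi^2\rho^2}{mT_*^3}=\frac{R^2}M=\frac{\gamma^2D^2}{4apk}\longrightarrow\frac{288}5,$$
which is (1.2).

### 3.5 The non-relativistic limit

By (3.3), $Tt=4\pi\rho a/(mD)$. Equation (3.5) can therefore be written as
$$\partial_\alpha c_\alpha=\frac{4\pi\rho^2}{m^2}\,\frac{a^2E}{D^2}. \tag{3.15}$$
Since $v<u<1$, we have $E\le s\le D^2$. Since $h<p<1$ and $s\le2$, we have
$$-E\le k(s^2+ak)\le2sk+k^2\le D^2 .$$
Integrating (3.15) over $\alpha$ gives the bound in (III).

To see that its order is optimal, let $\rho/m^2\to0$ with $x=2\pi\rho/(mT)$ fixed. Then $M\to\infty$ and $x=t+L_2/M$. Hence $t\to x$, $a\to1$ and $k\to0$, uniformly in $\alpha$, and
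$$\frac{m^2}{\rho^2}\,\Delta c\longrightarrow\pi(\alpha_2-\alpha_1)\,[P(x)-h(x)]>0. \tag{3.16}$$
This completes the proof of (III). Formula (3.16) is the leading relativistic correction to May's equality, valid at every degree of degeneracy.

## 4 The entropy in any dimension

We now prove (IV). Write the nondecreasing density of states as a superposition of steps, $g(\epsilon)=\nu([0,\epsilon])$, where $\nu$ is a positive measure. By assumption $\nu$ is not concentrated at one point.

The entropy of one state is $\tau-n\psi_\alpha(\tau)$. By (2.2), its integral over $\epsilon>x$ equals $T\phi(\tau(x))$, where $\phi(0)=0$ and
$$\phi'(\tau)=b(\tau)-\psi_\alpha(\tau)=\frac{\tau}{e^\tau-1}-\ln(1-e^{-\tau})>0,\qquad \phi''(\tau)=-\frac{h(\tau)}\tau<0 .$$
The function $\phi$ does not depend on $\alpha$. This is the known equivalence for a constant density of states [8, 10]. Superposing the steps, the density and the entropy density are
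$$\rho=\rho_c+T\int\tau(x)\,d\nu(x),\qquad S=T\int\phi(\tau(x))\,d\nu(x). \tag{4.1}$$
Here $\rho_c\ge0$ is the condensate density, which can be nonzero only for $\alpha=0$.

Consider two gases with $\alpha_1<\alpha_2$ at equal $T$ and $\rho$. We compare them by a single-crossing argument of the kind used for convex orderings [16]. Put
$$\tau_0=\frac{\mu_2-\mu_1}{T(\alpha_2-\alpha_1)} .$$
From (2.2), at each energy,
$$\psi_{\alpha_1}(\tau_2)-\psi_{\alpha_1}(\tau_1)=(\alpha_2-\alpha_1)(\tau_0-\tau_2).$$
Since $\psi_{\alpha_1}$ is increasing, $\tau_2$ lies strictly between $\tau_1$ and $\tau_0$ unless all three coincide. They coincide at no more than one energy, because $\tau_2$ is strictly decreasing in the energy.

Equality of the densities gives $T\int(\tau_2-\tau_1)\,d\nu=\rho_c\ge0$, with $\rho_c$ the condensate of the first gas. This forces $\tau_0>0$, since otherwise $\tau_2<\tau_1$ everywhere. The function $\phi(\tau)-\phi'(\tau_0)\tau$ increases strictly up to $\tau_0$ and decreases strictly afterwards. Its value at $\tau_2$ therefore exceeds its value at $\tau_1$, except possibly at one energy. Integrating against $\nu$,
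$$S_{\alpha_2}-S_{\alpha_1}>\phi'(\tau_0)\,\rho_c\ge0. \tag{4.2}$$
This proves (IV).

The relativistic density of states in $d$ dimensions is proportional to $(m+\epsilon)[\epsilon(\epsilon+2m)]^{d/2-1}$, which is strictly increasing for $d\ge2$. Hence $S_F>S_B$ at every temperature and density, including the condensed phase. In two dimensions $\partial_T(S_F-S_B)=(c_F-c_B)/T$, so by (I) the entropy gap has a single maximum, located at $T_*$.

## 5 Conclusions

The inequivalence found in [11] has an exact form. For every positive mass and density, the Fermi gas has the larger entropy at all temperatures. It has the larger specific heat precisely below one temperature $T_*<(6\rho/\pi)^{1/2}$, where the energy and entropy gaps both reach their maxima. The non-relativistic equivalence is approached uniformly in temperature, with an error of order $\rho^2/m^2$ in the specific heat per unit area.

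In terms of $T_F=2\pi\rho/m$, the low-density crossing is at $T_*\simeq(5mT_F^2/288)^{1/3}$. Thus $T_F\ll T_*\ll m$, and the crossing lies in the range where antiparticles are negligible. We have not treated the gas with pair production, nor the uniqueness of the crossing for $d>2$.

## A Inequalities for the dilogarithmic functions

We prove (3.2). Let $q=(t/2)\coth(t/2)$. Then
$$w=2h(q-1),\qquad tq'=q-h,\qquad q-1=\sum_{j\ge1}\frac{2t^2}{t^2+4\pi^2j^2}.$$
Both $h$ and $(q-1)/t^2$ decrease, so $w/t^2$ decreases. By (3.1),
$$tu=\int_0^tw\,d\tau,\qquad t^2(u-v)=\int_0^t\tau w\,d\tau .$$
It follows that
$$u\ge\frac w3,\qquad u-v\ge\frac w4. \tag{A.1}$$
The function $\frac34t^2u-t^2(u-v)$ vanishes at $t=0$ and has derivative $t(3u-w)/4\ge0$. Hence $u-v\le3u/4$, which is the last inequality in (3.2).

The first inequality in (A.1) can be rewritten as $\eta\le3/(1+2q)$. We also have $hq\le1$. This is Lazarević's inequality $\sinh x\,(\cosh x)^{-1/3}\ge x$ at $x=t/2$. It holds because the derivative of its left side, $\frac23(\cosh x)^{2/3}+\frac13(\cosh x)^{-4/3}$, is at least $1$ by the arithmetic–geometric mean inequality. Consequently
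$$t\,[\ln(q-1)]'=\frac{q-h}{q-1}\ge\frac{q+1}q\ge\frac6{1+2q}\ge2\eta=t\,[\ln\gamma^2]',$$
where the middle inequality is $(2q-1)(q-1)\ge0$. So $f=(q-1)/\gamma^2$ is nondecreasing.

Since $\gamma\xi=tu=\int_0^tw\,d\tau$, we have
$$\frac\xi{\gamma^2}=\frac2{3\gamma^3}\int_0^tf\,d(\gamma^3).$$
Thus $\xi/\gamma^2$ is two thirds of a running average of $f$. It is therefore nondecreasing and at most $2f/3$.

Its limits are $1/18$ at $t=0$ and $1/\gamma_\infty^2$ at $t=\infty$, which gives $\gamma^2/18\le\xi\le\theta^2$. The bound by $2f/3$ reads $3\xi\le2(q-1)=w/h$, that is, $w/p\ge3\xi\eta$. With (A.1) this gives $(u-v)/p\ge\frac34\xi\eta$ and completes the proof of (3.2).
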